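\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\csd{\mathbf{depth}}
\def\bS{\mathbf{S}}
\def\cone{\operatorname{cone}}
\def\conv{\operatorname{conv}}
\def\interior{\operatorname{int}}
\def\val{\operatorname{val}}
\def\bara{B\'ar\'any}
\def\cara{Carath\'eodory}
\def\R{\mathbb{R}}
\def\K{\mathbb{K}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\e{\mathbf{e}}
\def\one{\mathbf{1}}
\def\zero{\mathbf{0}}

\title{Colourful Simplicial Depth of Deep Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
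Sarrabezolles \cite{Sar15} proved the conjecture of Deza, Huang, Stephen and
Terlaky \cite{DHST06} that a point in the convex hull of each of $d+1$ colours
in general position in $\R^d$ lies in at least $d^2+1$ colourful simplices.
We find the minimum and the maximum number of colourful simplices containing a
point for every choice of the sizes $n_i$ of the colours and of the halfspace
depths $k_i\ge1$ of the point in them. The minimum is
$k_1\cdots k_{d+1}(\sum n_i/k_i-2d)$ and the maximum is
$\prod k_i+\prod(n_i-k_i)$. We also find the minimum for simplices with repeated
colours, extend both bounds to probability distributions, and recover Wagner's
bound on monochrome simplicial depth as a special case.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Two standard ways to measure how central a point is in a sample from $\R^d$ are
its {\it halfspace depth} \cite{Tuk75}, the fewest sample points in a closed
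halfspace containing it, and its {\it simplicial depth} \cite{Liu90}, the number
of simplices of the sample containing it. Deza, Huang, Stephen and Terlaky
\cite{DHST06} introduced a colourful version of the latter, in which the sample
comes in $d+1$ colours and only simplices with one vertex of each colour are
counted. They considered {\it core} points, those in the convex hull of every
colour, and showed that the least colourful depth of a core point is between
$2d$ and $d^2+1$. They conjectured that $d^2+1$ is the truth, and that with $d+1$
points of each colour the greatest depth is $d^{d+1}+1$. Both conjectures have
since been proved \cite{Sar15,ABP19}.

To be in the core is to have halfspace depth at least one in each colour. We
would like to know what happens to points that lie deeper. Suppose that colour
$i$ has $n_i$ points and that our point has halfspace depth $k_i\ge1$ in it. We
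show that in general position the number $D$ of colourful simplices containing
the point satisfies:
\begin{equation}\label{eq:main}
\Big(\prod_{i=1}^{d+1}k_i\Big)\Big(\sum_{i=1}^{d+1}\frac{n_i}{k_i}-2d\Big)
\;\le\; D\;\le\;\prod_{i=1}^{d+1}k_i+\prod_{i=1}^{d+1}(n_i-k_i).
\end{equation}
Both bounds are attained in every dimension and for all possible values of the
$n_i$ and $k_i$. The two conjectures above are the case $n_i=d+1$, $k_i=1$.

The lower bound is the main part of the work. It is proved by linear algebra in
characteristic two and does not use the earlier lower bounds. The same proof
handles simplices with a prescribed number of vertices of each colour, so it
treats colourful and monochrome depth together. This explains why the number
$d^2+1$ occurs in both problems, a coincidence pointed out in \cite{DHST06}. The
results are collected in Section~\ref{se:dis}, where we also remove the general
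position assumption, and we end with some open questions.

\section{Definitions and Background}\label{se:defs}

\subsection{Halfspace Depth}\label{se:tukey}
We place the point under study at the origin $\zero$. From now on every
halfspace is bounded by a hyperplane through $\zero$. The {\it halfspace depth}
of a finite set $S\subset\R^d$ is the least number of points of $S$ in a closed
halfspace. It is positive exactly when $\zero\in\conv(S)$. We say that $S$ is in
{\it general position} if any $d$ or fewer of its points are linearly
independent. This is a little weaker than the condition used in \cite{DHST06};
our examples can be perturbed to satisfy either.

In general position, the points of $S$ on a hyperplane through $\zero$ can all be
moved to a chosen side by tilting the hyperplane slightly. So the halfspace depth
is also the least number of points in an {\it open} halfspace. By considering a
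hyperplane through $d-1$ points, we see that a set of $n$ points with halfspace
depth $k\ge1$ has:
\begin{equation}\label{eq:feasible}
n\ge 2k+d-1.
\end{equation}
Equality is possible by Gale's lemma \cite{Gal56}, in the form proved in
\cite[Section~3.5]{Mat03}: every open halfspace of $\R^d$ contains at least $k$ of
the vectors
$$G(k,d)=\{(-1)^s(1,s,\ldots,s^{d-1}) : s=1,\ldots,2k+d-1\}.$$
(For $d=1$ this is a multiset.) The property of having at least $k$ points in
every open halfspace survives invertible linear maps and positive rescaling of
the points. By compactness of the sphere, it also survives small perturbations.

\subsection{Colourful Simplicial Depth}\label{se:csd}
A {\it configuration} $\bS$ consists of disjoint finite sets
$S_1,\ldots,S_r\subset\R^d$, the {\it colours}, with union $S$. We write
$n_i=|S_i|$ and let $k_i$ be the halfspace depth of $S_i$. Except where noted,
$S$ is in general position and $\zero$ is in the core, that is, every $k_i\ge1$.
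A {\it colourful simplex} is a set of $d+1$ points of distinct colours, and
$\csd_\bS(\zero)$ is the number of colourful simplices whose convex hull contains
$\zero$.

More generally, the {\it type} of a set $T\subseteq S$ is the vector
$m=(m_1,\ldots,m_r)$ with $m_i=|T\cap S_i|$. We put $|m|=\sum m_i$. For
$|m|=d+1$, let $\csd^m_\bS(\zero)$ be the number of sets of type $m$ whose convex
hull contains $\zero$. With $d+1$ colours and $m=\one=(1,\ldots,1)$ this is the
colourful depth, and with one colour it is the monochrome depth. We write
$n=(n_i)$ and $k=(k_i)$, denote unit vectors by $\e_i$, and compare integer
vectors coordinatewise. Finally, we set:
\begin{equation}\label{eq:M}
M(m)=\prod_{j=1}^r\binom{k_j+m_j-1}{m_j}.
\end{equation}
If $m$ is a 0-1 vector, then $M(m)$ is the product of those $k_j$ with $m_j=1$.

\subsection{Background}\label{se:background}
Let $\mu(d)$ be the least colourful depth of a core point. The Colourful \cara{}
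Theorem of \bara{} \cite{Bar82} says that $\mu(d)\ge1$. The bounds
$2d\le\mu(d)\le d^2+1$ of \cite{DHST06} were followed by quadratic lower bounds
in \cite{BM07,ST08,DSX11,DMS14}, and Sarrabezolles \cite{Sar15} proved that
$\mu(d)=d^2+1$. \bara{} also showed that every point of the configuration is a
vertex of a colourful simplex containing $\zero$. Adding points one at a time, we
see that these two results give the lower bound in (\ref{eq:main}) when all
$k_i=1$. The upper bound for all $k_i=1$ is the theorem of Adiprasito, Brinkmann,
Padrol, Pat\'ak, Pat\'akov\'a and Sanyal \cite{ABP19}.

For larger $k_i$ we know of no earlier sharp colourful bound. One can greedily
remove $\lceil k_i/d\rceil$ disjoint simplices containing $\zero$ from $S_i$, as
in \cite{ASS15}, and apply \cite{Sar15} to each choice of one simplex per colour.
This gives $(d^2+1)\prod\lceil k_i/d\rceil$. When $n_i=(d+1)k_i$ and the $k_i$ are
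large, this is about $d^{d+1}$ times smaller than the bound in (\ref{eq:main}).

More is known in the monochrome case. Wagner \cite{Wag03} showed that if $n$
points have halfspace depth $\alpha n$, then the number of their simplices
containing $\zero$ is at least:
\begin{equation}\label{eq:wagner}
\big((d+1)\alpha^d-2d\alpha^{d+1}\big)\frac{n^{d+1}}{(d+1)!}-O(n^d).
\end{equation}
Bukh, Matou\v sek and Nivasch \cite{BMN10} showed that this is tight. Under Gale
duality the simplices containing $\zero$ correspond to the facets of a simplicial
polytope, and halfspace depth corresponds to neighbourliness; see \cite{Wel01}.
An exact form of (\ref{eq:wagner}) therefore follows from Stanley's Generalized
Lower Bound Theorem \cite{Sta80}. The colourful simplices give only some of the
facets, so that argument does not apply to them.

\section{Colourfully Covering a Deep Point}\label{se:covering}
Our plan is to attach an indeterminate to each point and to evaluate polynomials
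on the simplices that contain $\zero$. A parity argument shows that certain pairs
of spaces of polynomials give orthogonal spaces of functions on these simplices.
The number of simplices is then at least the sum of the two dimensions. We bound
the dimensions from below by raising the degree in one colour at a time.

A reader interested only in colourful simplices may assume that all types are
0-1 vectors, in which case the symmetry conditions below are vacuous.

\subsection{Preliminaries}\label{se:prelim}
Let $\K$ be the field of rational functions over $\mathbb{F}_2$ in independent
indeterminates $\theta_p$ for $p\in S$, and $\eta_{j,s}$ for $1\le j\le r$ and
$1\le s\le n_j$. For a set $X$ of indeterminates, let
$\Delta(X)=\prod_{\{x,y\}\subseteq X}(x+y)$ be their Vandermonde determinant.
Inside $\Delta$ we identify a point $p$ with $\theta_p$. Each set $T\subseteq S$
gets the non-zero weight:
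$$c_T=\prod_{j=1}^r\Delta(S_j\setminus T).$$

Given a type $m$, we introduce variables $t_{j,1},\ldots,t_{j,m_j}$ for each
colour $j$. For a vector $a\ge\one$, let $P_m(a)$ be the space of polynomials over
$\K$ that are symmetric in the variables of each colour and have degree less than
$a_j$ in each variable of colour $j$. If $T$ has type $m$, we obtain $F(T)$ by
substituting the $\theta_p$ with $p\in T\cap S_j$ for the variables of colour $j$.

The space $P_m(a)$ has a basis of products of monomial symmetric polynomials,
indexed by a multiset of $m_j$ exponents from $\{0,\ldots,a_j-1\}$ for each $j$.
Hence:
$$\dim P_m(a)=\prod_j\binom{a_j+m_j-1}{m_j},\qquad \dim P_m(k)=M(m).$$
Suppose that $m_i\ge1$. The {\it $i$-leading coefficient} of $F$, as an element of
$P_m(a)$, is the coefficient of $t_{i,m_i}^{a_i-1}$ in $F$. On the basis, taking
this coefficient deletes one exponent $a_i-1$ from the $i$th multiset, and gives
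zero if there is none. So it is a linear map from $P_m(a)$ {\it onto}
$P_{m-\e_i}(a)$.

\subsection{Counting Cones}\label{se:cones}
Call a vector $w$ {\it generic} if it lies in no linear subspace spanned by fewer
than $d$ points of $S$. For a type $m$ with $|m|=d$, let $\cA_m(w)$ be the family
of sets $Y$ of type $m$ with $w\in\cone(Y)$. We need two facts about this family.
The first combines the variational approach of \cite{DHST06} with a linear algebra
argument of the kind used for bootstrap percolation in \cite{BBMR12}.

\begin{lemma}\label{le:cover}
Let $|m|=d$ and let $w$ be generic. No non-zero $f\in P_m(k)$ vanishes on all of
$\cA_m(w)$.
\end{lemma}
\begin{proof}
Suppose that $f\in P_m(k)$ vanishes on $\cA_m(w)$. We can move $w$ to any other
generic vector along a path that crosses the hyperplanes spanned by $(d-1)$-subsets
of $S$ one at a time. Consider a crossing of the hyperplane spanned by $W$, at a
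point $x$ on no other such hyperplane. Any set that joins $\cA_m(w)$ at this moment
has the form $W\cup\{p\}$, and then $x$ is a combination of $W$ with positive
coefficients. Let $j$ be the colour of $p$. At least $k_j$ points $q\in S_j$ lie
strictly on the side of the hyperplane that $w$ is leaving, and each $W\cup\{q\}$
was in $\cA_m(w)$ just before the crossing. Substituting $W$ into $f$ thus leaves
a polynomial in one variable of degree less than $k_j$ with $k_j$ roots. It is
zero, so $f(W\cup\{p\})=0$.

It follows that $f$ vanishes on $\cA_m(w')$ for every generic $w'$. The cone of
any $d$ points contains a generic vector, so $f$ vanishes on every set of type
$m$. Now free the variables of $f$ one at a time, keeping the rest at distinct
points of the proper colours. A variable of colour $j$ has at least
$n_j-m_j+1\ge k_j$ available values by (\ref{eq:feasible}), so at each step $f$
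vanishes identically in the freed variables. Hence $f=0$.
\end{proof}

The second fact comes from ordering the cones along the ray through $w$, as in a
line shelling; compare \cite{Wel01}.

\begin{lemma}\label{le:isolate}
Let $|m|=d$, let $w$ be generic, and let $\cF\subseteq\cA_m(w)$ be non-empty. There
is a set $Q\subseteq S$ with $|Q\cap S_j|\le n_j-m_j-k_j$ for all $j$ such that
exactly one member of $\cF$ is disjoint from $Q$.
\end{lemma}
\begin{proof}
For $Y\in\cF$ write $w=\sum_{p\in Y}\beta^Y_p\,p$ with all $\beta^Y_p>0$. The
vectors $\beta^Y$ have distinct supports, so we can choose heights $h(p)>0$ for
$p\in S$ such that the values $\val(Y)=\sum_{p\in Y}\beta^Y_ph(p)$ are distinct.
Let $Y\in\cF$ have the largest value, let $\phi$ be the linear functional that
agrees with $h$ on $Y$, and put $Q=\{q\in S:\phi(q)>h(q)\}$.

The halfspace $\phi\le0$ contains at least $k_j$ points of $S_j$, and it misses both
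$Y$ and $Q$. Since $Y$ and $Q$ are disjoint, this gives the bound on $|Q\cap S_j|$.
If $Y'\in\cF$ is disjoint from $Q$, then
$\val(Y')\ge\sum_{p\in Y'}\beta^{Y'}_p\phi(p)=\phi(w)=\val(Y)$, so $Y'=Y$.
\end{proof}

\begin{corollary}\label{co:cones}
For $|m|=d$ and generic $w$ we have
$M(m)\le|\cA_m(w)|\le\prod_j\binom{n_j-k_j}{m_j}$.
\end{corollary}
\begin{proof}
The first inequality follows from Lemma~\ref{le:cover}. The last quantity is the
dimension of $P_m(n-m-k+\one)$. If $\cA_m(w)$ were larger, the evaluations at its
members would satisfy a non-trivial linear relation on this space. Apply
Lemma~\ref{le:isolate} to the support $\cF$ of the relation. The polynomial
$\prod_j\prod_{q\in Q\cap S_j}\prod_{l=1}^{m_j}(t_{j,l}+\theta_q)$ lies in the space
and is non-zero at exactly one member of $\cF$, which is a contradiction.
\end{proof}

In particular, with $d+1$ colours each point $p\in S_i$ is a vertex of at least
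$\prod_{j\ne i}k_j$ colourful simplices containing $\zero$. To see this, apply the
corollary to the other $d$ colours with $w=-p$.

\subsection{An Anisotropic Form}\label{se:aniso}
Let $|m|=d$ and put $b=n-m+\one-2k$, which is non-negative by (\ref{eq:feasible}).
Define:
\begin{equation}\label{eq:ell}
\ell=\prod_{j=1}^r\ \prod_{l=1}^{m_j}\ \prod_{s=1}^{b_j}(t_{j,l}+\eta_{j,s}).
\end{equation}
The next proposition plays the part that positivity would play over the reals. The
idea of proving such a statement by differentiating in characteristic two is due
to Papadakis and Petrotou \cite{PP20}, who used it for the face rings of spheres.
A version of their theorem with parameters on the moment curve is in \cite{Adi25}.

\begin{proposition}\label{pr:aniso}
Let $|m|=d$ and let $w$ be generic. For every non-zero $f\in P_m(k)$ we have:
$$\sum_{Y\in\cA_m(w)}c_Y\,\ell(Y)f(Y)^2\ne0.$$
\end{proposition}
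\begin{proof}
Let $E_j=\{\eta_{j,1},\ldots,\eta_{j,b_j}\}$ and
$D_Y=\prod_j\Delta((S_j\setminus Y)\cup E_j)$. Then $D_Y\,\ell(Y)=\kappa\,c_Y$, where
$$\kappa=\prod_j\Big(\Delta(E_j)\prod_{p\in S_j,\ \eta\in E_j}(\theta_p+\eta)\Big)$$
does not depend on $Y$. So $\kappa$ times our sum equals:
\begin{equation}\label{eq:squares}
\sum_{Y\in\cF}D_Y\,\big(\ell(Y)f(Y)\big)^2,
\qquad\text{where }\cF=\{Y\in\cA_m(w):f(Y)\ne0\}.
\end{equation}
The family $\cF$ is non-empty by Lemma~\ref{le:cover}. Take $Q$ from
Lemma~\ref{le:isolate}, and let $Y_0$ be the member of $\cF$ disjoint from it. We
apply the operator $\partial_Q=\prod_{q\in Q}\partial/\partial\theta_q$ to
(\ref{eq:squares}). In characteristic two it commutes with multiplication by
squares. It kills $D_Y$ whenever $Y$ meets $Q$, because $D_Y$ does not involve
$\theta_q$ for $q\in Y$. It therefore suffices to show that
$\partial_QD_{Y_0}\ne0$.

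Put $z_j=n_j-m_j-k_j$. The $j$th factor of $D_{Y_0}$ is a Vandermonde determinant in
$n_j-m_j+b_j=2z_j+1$ indeterminates. It is the sum of all monomials whose exponents
are a permutation of $0,1,\ldots,2z_j$. Exactly $z_j$ of these exponents are odd,
and $|Q\cap S_j|\le z_j$. Different factors involve different indeterminates, so
$D_{Y_0}$ has a monomial in which every $\theta_q$ with $q\in Q$ has an odd
exponent. The operator $\partial_Q$ takes the monomials of this kind to distinct
monomials and kills all others. Hence $\partial_QD_{Y_0}\ne0$.
\end{proof}

\subsection{Parity}\label{se:parity}
In this subsection and the next we fix a type $m\ge\one$ with $|m|=d+1$, and a
generic vector $w$. Let $\cH$ be the family of sets of type $m$ whose convex hull
contains $\zero$, and put $N=n-m+\one$. For functions $F,G$ on $\cH$ define:
$$\langle F,G\rangle=\sum_{T\in\cH}c_TF(T)G(T).$$
This bilinear form is non-degenerate on $\K^{\cH}$, since every $c_T\ne0$. The
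following lemma is an algebraic form of the parity property of \cite{DHST06}, on
which the octahedral systems of \cite{DSX11,DMS14,Sar15} are based.

\begin{lemma}\label{le:parity}
Let $F\in P_m(a)$ and $G\in P_m(a')$.
\begin{enumerate}
\item[(i)] If $a+a'=N$, then $\langle F,G\rangle=0$.
\item[(ii)] If $a+a'=N+\e_i$, and $f$ and $g$ are the $i$-leading coefficients of
$F$ and $G$, then
$\langle F,G\rangle=\sum_{Y\in\cA_{m-\e_i}(w)}c_Yf(Y)g(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T$ be a set of $d+1$ points. The solutions $x\in\R^T$ of
$\sum_{p\in T}x_pp=w$ form a line. Its direction is the linear dependence of $T$,
which has no zero coordinate, and since $w$ is generic no solution has two zero
coordinates. The non-negative solutions therefore form a ray if
$\zero\in\conv(T)$, and otherwise they form a segment of positive length or the
empty set. The endpoints correspond to the $d$-subsets of $T$ whose cone contains
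$w$. So $T$ has an odd number of such subsets if and only if $\zero\in\conv(T)$.
As $\K$ has characteristic two, we get:
\begin{equation}\label{eq:expand}
\langle F,G\rangle=\sum_{j=1}^r\ \sum_{Y\in\cA_{m-\e_j}(w)}\
\sum_{p\in S_j\setminus Y}c_{Y\cup\{p\}}\,(FG)(Y\cup\{p\}).
\end{equation}
Fix $j$ and $Y$, and let $X=S_j\setminus Y$, so that $|X|=N_j$. For $p\in X$ we have
$$c_{Y\cup\{p\}}=\frac{c_Y}{\prod_{q\in X\setminus\{p\}}(\theta_p+\theta_q)}.$$
In both cases $FG$ has degree at most $N_j-1$ in $t_{j,m_j}$. By Lagrange
interpolation, the inner sum in (\ref{eq:expand}) is $c_Y$ times the coefficient of
$t_{j,m_j}^{N_j-1}$ in $FG$, evaluated at $Y$. This coefficient is zero if
$a_j+a'_j=N_j$, and it is $fg$ in case (ii) when $j=i$.
\end{proof}

\subsection{The Lower Bound}\label{se:lower}

\begin{proposition}\label{pr:lower}
Let $m\ge\one$ with $|m|=d+1$, and suppose that $n_i\ge2k_i+m_i-1$ for all $i$.
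Then:
\begin{equation}\label{eq:type}
\csd^m_\bS(\zero)\ge2M(m)+\sum_{i=1}^r(n_i-2k_i-m_i+1)\,M(m-\e_i).
\end{equation}
\end{proposition}
By (\ref{eq:feasible}), the assumption on the $n_i$ holds automatically when there
are at least two colours.

\begin{proof}
Let $R(a)$ be the dimension of the space of functions on $\cH$ obtained by
evaluating polynomials from $P_m(a)$. By Lemma~\ref{le:parity}(i) and
non-degeneracy:
\begin{equation}\label{eq:ortho}
|\cH|\ge R(k)+R(N-k).
\end{equation}
For a colour $i$, let $\ell_i$ be the polynomial (\ref{eq:ell}) belonging to the
type $m-\e_i$. The corresponding vector $b$ is $N+\e_i-2k$.

We first show that $R(k)=M(m)$. Take a non-zero $F\in P_m(k)$ and any colour $i$.
Lower the $i$th coordinate of $k$ as far as possible to get a vector $a\le k$ with
$F\in P_m(a)$. Then the $i$-leading coefficient $f\in P_{m-\e_i}(a)$ of $F$ is
non-zero. The product $\ell_if$ lies in $P_{m-\e_i}(a+b)$, and
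$a+b\le N+\e_i-a$. So it is the $i$-leading coefficient of some
$G\in P_m(N+\e_i-a)$. Lemma~\ref{le:parity}(ii) and Proposition~\ref{pr:aniso} give
$\langle F,G\rangle\ne0$. Hence $F$ does not vanish on $\cH$, as required.

Next we show that:
\begin{equation}\label{eq:step}
R(a+\e_i)\ge R(a)+M(m-\e_i)\qquad\text{if }k\le a\text{ and }a+\e_i\le N-k.
\end{equation}
The vectors $b'=a+\e_i-k$ and $b''=N-a-k$ are non-negative and add up to $b$.
Factor $\ell_i=\ell'\ell''$, where $\ell'$ consists of the factors of
(\ref{eq:ell}) with $s\le b'_j$. For $f\in P_{m-\e_i}(k)$ we then have
$$\ell'f\in P_{m-\e_i}(a+\e_i)\qquad\text{and}\qquad\ell''f\in P_{m-\e_i}(N-a).$$
Choose $F_f\in P_m(a+\e_i)$ and $G_f\in P_m(N-a)$, depending linearly on $f$, with
these as their $i$-leading coefficients. If $f\ne0$, then
Lemma~\ref{le:parity}(ii) and Proposition~\ref{pr:aniso} give:
$$\langle F_f,G_f\rangle=\sum_{Y\in\cA_{m-\e_i}(w)}c_Y\,\ell_i(Y)f(Y)^2\ne0.$$
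On the other hand, $G_f$ is orthogonal to all of $P_m(a)$ by
Lemma~\ref{le:parity}(i). So $F_f$ does not agree on $\cH$ with any polynomial of
$P_m(a)$. Since $f$ ranges over a space of dimension $M(m-\e_i)$, this proves
(\ref{eq:step}).

Finally, we can walk from $k$ to $N-k$ by taking $N_i-2k_i$ steps in direction
$\e_i$ for each $i$. This gives
$R(N-k)\ge M(m)+\sum_i(N_i-2k_i)M(m-\e_i)$, and (\ref{eq:ortho}) completes the
proof.
\end{proof}

For $m=\one$ the right side of (\ref{eq:type}) becomes
\begin{equation}\label{eq:colourful}
2\prod_ik_i+\sum_i(n_i-2k_i)\prod_{j\ne i}k_j,
\end{equation}
which is the left side of (\ref{eq:main}).

\subsection{Configurations with Small Depth}\label{se:cons}
The examples of \cite{DHST06} and \cite{BMN10} consist of antipodal or nearly
antipodal pairs of points together with one tight cluster. We follow the same
pattern. The extra work is to reach general position without losing any halfspace
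depth.

\begin{lemma}\label{le:thicken}
Let $1\le m\le d$, $k\ge1$ and $n\ge2k+d-1$ be integers. Identify $\R^m$ with a
subspace $V$ of $\R^d$, and let $u\in\R^d$ lie in no subspace spanned by fewer than
$d$ vectors of $G(k,m)$. There is a set of $n$ points in general position with
halfspace depth exactly $k$, made up of one point arbitrarily close to each vector
of $G(k,m)$ and $n-2k-m+1$ points arbitrarily close to $u$.
\end{lemma}
\begin{proof}
Let $\rho(s)=\prod_{s'=m-d+1}^0(s-s')$, which has degree $d-m$ and is positive for
$s\ge1$. Choose a basis $\pi_1,\ldots,\pi_d$ of the real polynomials of degree less
than $d$ such that $\pi_l=s^{l-1}\rho$ for $l\le m$ and, if $m<d$,
$\pi_{m+1}(s)=(-1)^s$ at the roots of $\rho$. Choose a basis $x_1,\ldots,x_d$ of
$\R^d$ that starts with the standard basis of $V$ and, if $m<d$, continues with
$x_{m+1}=u$. Put $\lambda_l=1$ for $l\le m$, $\lambda_{m+1}=\epsilon$, and
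$\lambda_l=\epsilon^2$ for $l>m+1$. For $\epsilon>0$ the points
$$(-1)^s\sum_{l=1}^d\lambda_l\,\pi_l(s)\,x_l,\qquad s=m-d+1,\ldots,2k+m-1,$$
are an invertible linear image of $G(k,d)$. Divide those with $s\ge1$ by $\rho(s)$
and the others by $\epsilon$. As $\epsilon\to0$, the former tend to the vectors of
$G(k,m)$ and the latter tend to $u$. Fix a small $\epsilon$, add $n-2k-d+1$ further
points near $u$, and perturb into general position. The halfspace depth is at
least $k$.

Now take a hyperplane through $\zero$ and $m-1$ vectors of $G(k,m)$ that contains
neither $V$ nor $u$. It has exactly $k$ vectors of $G(k,m)$ on each side. Tilt it so
that the $m-1$ vectors move to the side of $u$. The other side then contains exactly
$k$ points of our set, provided the approximation is close enough.
\end{proof}

\begin{proposition}\label{pr:tight}
Let $r\ge d+1$, and let $k_i\ge1$ and $n_i\ge2k_i+d-1$ for $1\le i\le r$. There is a
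configuration with these parameters in which every choice of $d+1$ colours attains
the lower bound in (\ref{eq:main}).
\end{proposition}
\begin{proof}
Choose $u,v_1,\ldots,v_r$ in general position. By Lemma~\ref{le:thicken} with $m=1$,
we can take $S_i$ to consist of $k_i$ points near $v_i$, $k_i$ points near $-v_i$,
and $n_i-2k_i$ points near $u$. A further small perturbation puts the union in
general position. Fix $d+1$ colours, and sort the colourful simplices by their
number of vertices near $u$.

If there are none, exactly two choices of signs for the $v_i$ give a simplex
containing $\zero$. If there is one, of colour $i$, exactly one choice of signs for
the remaining $v_j$ does. If there are two or more, then all vertices lie near a set
of at most $d$ linearly independent vectors, and the simplex misses $\zero$. The
total is (\ref{eq:colourful}).
\end{proof}

\begin{proposition}\label{pr:tighttype}
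Let $r\ge2$, let $m\ge\one$ with $|m|=d+1$, and let $k_i\ge1$ and $n_i\ge2k_i+d-1$.
There is a configuration with these parameters that attains (\ref{eq:type}).
\end{proposition}
\begin{proof}
Write $G_i=G(k_i,m_i)\subset\R^{m_i}$ and $L_i=\binom{k_i+m_i-2}{m_i-1}$. The two
bounds of Corollary~\ref{co:cones} coincide for $G_i$, so every generic vector of
$\R^{m_i}$ lies in exactly $\binom{k_i+m_i-1}{m_i}$ cones spanned by $m_i$ vectors of
$G_i$. The last unit vector $v_i$ of $\R^{m_i}$ is generic for $G_i$.

We claim that for an open set of vectors $u_i\in\R^{m_i}$, the line $-u_i+\R v_i$
meets exactly $L_i$ of the cones spanned by $m_i-1$ vectors of $G_i$. This is clear
for $m_i=1$. Otherwise, project along $v_i$, and let the image of $-u_i$ be near
plus or minus the last unit vector of $\R^{m_i-1}$. The coefficients of this unit
vector in the basis $(1,s,\ldots,s^{m_i-2})$, $s\in A$, are
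$1/\prod_{s'\in A\setminus\{s\}}(s-s')$, and they alternate in sign. So for one of
the two choices, the cones that are met have indices $s_1<\cdots<s_{m_i-1}$ with
every $s_l-l$ odd. The numbers $(s_l+l-1)/2$ then form an arbitrary
$(m_i-1)$-subset of $\{1,\ldots,k_i+m_i-2\}$, which proves the claim.

Let $v=(v_1,\ldots,v_r)$ and identify $\R^d$ with
$(\R^{m_1}\oplus\cdots\oplus\R^{m_r})/\R v$. Each summand embeds, as $r\ge2$. Choose
$u=(u_1,\ldots,u_r)$ as in the claim, and such that its image lies in no subspace
spanned by fewer than $d$ vectors from the $G_i$. Build $S_i$ from $G_i$ and $u$ by
Lemma~\ref{le:thicken}, and perturb the union into general position. Consider a set
$T$ of type $m$.

If no point of $T$ is near $u$, then $T$ contains $\zero$ in its convex hull exactly
when the corresponding vectors of the $G_i$ have $v$ or $-v$ in their cone in the
direct sum. This happens for $2M(m)$ sets. If one point is near $u$, and it has
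colour $i$, then the condition is that the cone of the other vectors contains
$-u+tv$ for some real $t$. There are $L_i$ choices for the vectors of colour $i$,
and each determines $t$. For $j\ne i$ the vector $-u_j+tv_j$ is then generic, by the
choice of $u$. So we get $M(m-\e_i)$ sets for each of the $n_i-2k_i-m_i+1$ points of
colour $i$ near $u$. In both cases any $d$ of the limiting vectors are linearly
independent, so the perturbation does not affect the count. If two or more points
are near $u$, then $T$ lies near a linearly independent set and its convex hull
misses $\zero$.
\end{proof}

\subsection{The Upper Bound}\label{se:upper}
For the upper bound we use the flips of \cite{ABP19}. They show that a certain Betti
number is unchanged by a flip. We replace it by the dimension of a space of linear
relations that takes the halfspace depths into account.

\begin{proposition}\label{pr:upper}
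With $d+1$ colours we have $\csd_\bS(\zero)\le\prod k_i+\prod(n_i-k_i)$. Equality is
attained for all $k_i\ge1$ and $n_i\ge2k_i+d-1$.
\end{proposition}
\begin{proof}
For $d=1$ the depth is either $k_1k_2+(n_1-k_1)(n_2-k_2)$ or this number minus
$(n_1-2k_1)(n_2-2k_2)$, and both values occur. So let $d\ge2$.

We will move the points, keeping their labels and indeterminates. Write
$P=P_\one(n-k)$ and $t_j=t_{j,1}$. For a family $\cH$ of colourful simplices, let
$Z(\cH)$ be the space of $\K$-valued functions $z$ on colourful simplices that
vanish outside $\cH$ and satisfy $\sum_Tz_TF(T)=0$ for all $F\in P$. Then
$|\cH|\le\dim Z(\cH)+\prod(n_i-k_i)$. So we must show that
$\dim Z(\cH)\le\prod k_i$ when $\cH$ is the family of colourful simplices
containing $\zero$.

{\it A special position.}
Let $\cO$ be the open set of labelled configurations, not necessarily in general
position, with at least $k_i$ points of colour $i$ in every open halfspace. Take
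linear functionals $\phi_i$ that are positive on a set $A_i$ of exactly $k_i$ points
of $S_i$ and negative on the rest. Let $v_1,\ldots,v_{d+1}$ be the vertices of a
simplex with $\zero$ in its interior. The singular map $x\mapsto\phi_i(x)v_i$ is a
limit of linear maps with positive determinant, and such maps form a path connected
group. By applying them to the colours separately and then perturbing, we can move
$\bS$ inside $\cO$ to a configuration in general position whose simplices containing
$\zero$ are:
$$\cH^*=\prod_iA_i\ \cup\ \prod_i(S_i\setminus A_i).$$
This configuration still has halfspace depths $k_i$, and it attains the bound. (A
starting configuration exists for all the stated parameters by
Proposition~\ref{pr:tight}.) Every function on the second product is the restriction
of a polynomial in $P$. So an element of $Z(\cH^*)$ is determined by its values on
the first product, and $\dim Z(\cH^*)\le\prod k_i$.

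{\it Flips.}
The determinants of the $d$-subsets of $S$ are distinct irreducible polynomials in
the coordinates, so any two of them vanish together only in codimension at least
two. We may therefore take the motion to be a polygonal path in $\cO$ along which
determinants vanish finitely often, and one at a time. Consider a moment at which
the determinant of $W$ vanishes. Then $W$ spans a hyperplane containing no other
point, and the proper subsets of $W$ are linearly independent. Let $S_j^+$ and
$S_j^-$ be the points of colour $j$ strictly on its two sides; each of these sets
has at least $k_j$ elements.

By Cramer's rule, $\cH$ changes only if the points of $W$ have distinct colours,
$\zero\in\conv(W)$ at this moment, and the determinant changes sign. In that case
let $i$ be the colour missing from $W$. With a suitable naming of the sides, the new
family $\cH'$ arises from $\cH$ by replacing the simplices $W\cup\{p\}$,
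$p\in S_i^+$, with the simplices $W\cup\{p\}$, $p\in S_i^-$. It remains to show that
$\dim Z(\cH)\le\dim Z(\cH')$.

{\it The effect of a flip.}
Let $C$ be the space of $y\in\K^{S_i}$ with $\sum_py_p\,g(\theta_p)=0$ for all
$g\in\K[t]$ of degree less than $n_i-k_i$. It has dimension $k_i$. By interpolation,
a non-zero $y\in C$ has fewer than $k_i$ zero entries, so it cannot vanish on
$S_i^+$ or on $S_i^-$. Let $C^+\subseteq\K^{S_i^+}$ be defined by the same equations
for those $g$ that vanish on $S_i^-$. These are $|S_i^+|-k_i$ independent
conditions, so $\dim C^+=k_i$. Hence restriction is a bijection from $C$ to $C^+$.

Take $z\in Z(\cH)$ and $g$ as in the definition of $C^+$, and put:
$$F=g(t_i)\prod_{j\ne i}\ \prod_{q\in S_j^-}(t_j+\theta_q).$$
We have $F\in P$, because $|S_j^-|=n_j-1-|S_j^+|<n_j-k_j$ for $j\ne i$. A colourful
simplex $T$ with $F(T)\ne0$ lies in $W\cup\bigcup_jS_j^+$. Unless $W\subset T$, its
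convex hull misses $\zero$ at the moment of the flip, and so $T\notin\cH$. The
equation $\sum_Tz_TF(T)=0$ thus reduces to
$\sum_{p\in S_i^+}z_{W\cup\{p\}}\,g(\theta_p)=0$. This shows that
$(z_{W\cup\{p\}})_{p\in S_i^+}$ lies in $C^+$, so it extends to a unique $y\in C$.

Regard $y$ as a function on colourful simplices, with value $y_p$ at $W\cup\{p\}$
and zero elsewhere. Then $z-y\in Z(\cH')$. If $z-y=0$, then $y$ vanishes on $S_i^-$,
so $y=0$ and $z=0$. The linear map $z\mapsto z-y$ is therefore injective.
\end{proof}

\section{Conclusions}\label{se:dis}

\subsection{Bounds for Core Point Depth}
Combining Propositions~\ref{pr:lower}, \ref{pr:tight} and \ref{pr:upper}, we obtain
our main result:

\begin{theorem}\label{th:main}
Let $\bS$ be a configuration of $d+1$ colours in general position in $\R^d$, where
colour $i$ has $n_i$ points and halfspace depth $k_i\ge1$. Then:
$$\Big(\prod_{i=1}^{d+1}k_i\Big)\Big(\sum_{i=1}^{d+1}\frac{n_i}{k_i}-2d\Big)
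\le\csd_\bS(\zero)\le\prod_{i=1}^{d+1}k_i+\prod_{i=1}^{d+1}(n_i-k_i).$$
Each bound is attained for all $k_i\ge1$ and $n_i\ge2k_i+d-1$, that is, for all
values of the parameters that occur.
\end{theorem}

For example, three regular pentagons centred at $\zero$ and in general position give
between $28$ and $35$ colourful triangles containing $\zero$.
Proposition~\ref{pr:tight} also settles the minimum when there are more colours.

\begin{corollary}\label{co:many}
For $r\ge d+1$ colours with sizes $n_i$ and halfspace depths $k_i\ge1$, the minimum
of $\csd_\bS(\zero)$ is:
$$\sum_{I\subseteq\{1,\ldots,r\},\ |I|=d+1}\Big(\prod_{i\in I}k_i\Big)
\Big(\sum_{i\in I}\frac{n_i}{k_i}-2d\Big).$$
\end{corollary}

If colours may be repeated, Propositions~\ref{pr:lower} and \ref{pr:tighttype} give:

\begin{theorem}\label{th:types}
Let $r\ge2$ and let $m\ge\one$ with $|m|=d+1$. Among configurations in general
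position with sizes $n_i$ and halfspace depths $k_i\ge1$, the minimum number of
simplices that contain $\zero$ and have $m_i$ vertices of colour $i$ for each $i$ is:
$$2M(m)+\sum_{i=1}^r(n_i-2k_i-m_i+1)\,M(m-\e_i).$$
\end{theorem}

\begin{remark}
For a single colour with $n\ge2k+d$, Proposition~\ref{pr:lower} gives the bound
$2\binom{k+d}{d+1}+(n-2k-d)\binom{k+d-1}{d}$. This is the known exact form of
(\ref{eq:wagner}) mentioned in Section~\ref{se:background}, obtained here without
\cite{Sta80}.
\end{remark}

\subsection{Arbitrary Distributions}
The bounds in Theorem~\ref{th:main} are homogeneous in $(n,k)$. This lets us pass to
distributions and drop general position.

\begin{corollary}\label{co:measures}
Let $X_1,\ldots,X_{d+1}$ be independent random points of $\R^d\setminus\{\zero\}$, and
let $\alpha_i$ be the infimum of $\Pr(X_i\in H)$ over closed halfspaces $H$. Write
$\Sigma=\conv(X_1,\ldots,X_{d+1})$. Then:
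\begin{align*}
\Pr(\zero\in\Sigma)&\ge2\prod_i\alpha_i+\sum_i(1-2\alpha_i)\prod_{j\ne i}\alpha_j,\\
\Pr(\zero\in\interior\Sigma)&\le\prod_i\alpha_i+\prod_i(1-\alpha_i).
\end{align*}
\end{corollary}
\begin{proof}
Suppose first that each $X_i$ has an everywhere positive density, so that
$0<\alpha_i\le1/2$. Sample $n$ independent copies of each $X_i$. Almost surely the
configuration is in general position, and $k_i/n\to\alpha_i$ as $n\to\infty$, since
empirical measures converge uniformly on halfspaces \cite{VC71}. The expectation of
$\csd_\bS(\zero)/n^{d+1}$ is $\Pr(\zero\in\Sigma)$, which here equals
$\Pr(\zero\in\interior\Sigma)$. Theorem~\ref{th:main} and bounded convergence give
both inequalities.

In general, replace $X_i$ by $(I+\epsilon\Gamma_i)X_i$, where the $\Gamma_i$ are
independent matrices of standard Gaussians. Since $X_i\ne\zero$, the new point has an
everywhere positive density. Conditioning on $\Gamma_i$ shows that it lies in any
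closed halfspace with probability at least $\alpha_i$. On $[0,1/2]^{d+1}$ the first
bound is non-decreasing and the second is non-increasing in each variable, so both
hold for the new points with the original $\alpha_i$. Now let $\epsilon\to0$. The
condition $\zero\in\Sigma$ is closed and the condition $\zero\in\interior\Sigma$ is
open, so Fatou's lemma gives the result.
\end{proof}

Taking uniform distributions, we see that (\ref{eq:main}) holds for finite colours in
any position that avoid $\zero$, if we count closed simplices for the lower bound and
open simplices for the upper bound. In particular a core point lies in at least
$\sum n_i-2d$ closed colourful simplices even when the colours have at most $d$
points. The parity property alone cannot give this, because the corresponding
statement for octahedral systems is false \cite{DMS14}.

If all the $X_i$ have the same distribution, the first inequality becomes
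$\Pr(\zero\in\Sigma)\ge(d+1)\alpha^d-2d\alpha^{d+1}$, which is Wagner's bound
(\ref{eq:wagner}). The factor $d^2+1$ in his bound for centrepoints and the value
$\mu(d)=d^2+1$ are thus instances of a single inequality. In each case every colour
has relative depth $1/(d+1)$, and $(d+1)^2-2d=d^2+1$. We do not improve the known
bounds on the depth of a simplicial median, where Gromov's method \cite{Gro10} does
better than the use of an arbitrary centrepoint.

\section{Open Questions}
Our proof of the lower bound counts dimensions, and it says little about the shape of
a minimal configuration.

\begin{question}
Which families of colourful simplices arise from configurations that attain the lower
bound in Theorem~\ref{th:main}? Which values between the two bounds occur?
\end{question}

Corollary~\ref{co:many} and Theorem~\ref{th:types} concern only the minimum. With more
than $d+1$ colours, the construction of Section~\ref{se:upper} cannot in general be
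carried out for all choices of $d+1$ colours at once.

\begin{question}
What is the maximum colourful depth for $r>d+1$ colours of given sizes and halfspace
depths? What is the maximum of $\csd^m_\bS(\zero)$ for the other types $m$?
\end{question}

Finally, the statement of Theorem~\ref{th:main} involves only the signs of
determinants, while Lemma~\ref{le:isolate} and the motion in Section~\ref{se:upper}
use coordinates.

\begin{question}
Does Theorem~\ref{th:main} hold for all uniform oriented matroids?
\end{question}

\end{document}
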